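\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Rational Recurrences and Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multiplicative function with values in a field of characteristic zero. If $f$ satisfies a linear recurrence with polynomial coefficients, then by theorems of S\'ark\"ozy, B\'ezivin, and Bell, Bruin and Coons, either $f$ is eventually zero or $f(n)=n^k\chi(n)$ with $\chi$ periodic. We prove that the same conclusion holds whenever $f$ is generated by a finite system of rational recurrences, linear or not. The proof rests on two results that may be useful elsewhere. First, such a function satisfies a single polynomial relation along arithmetic progressions of unbounded common difference. Second, a relation of this kind forces a power of $f(n)$ to equal a power of $n$, away from finitely many primes.
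\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic zero, and write $\N=\{1,2,\ldots\}$. A function $f:\N\to K$ is \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m$ and $n$. A sequence $\{a_n\}_{n\geq1}$ in $K$ is \emph{dynamical} if there are a variety $X$ over $K$, an open set $U\subseteq X$, a morphism $\phi:U\to X$, a regular function $h$ on $U$, and points $x_n\in U$ such that
\begin{equation}\label{orbit}
x_{n+1}=\phi(x_n),\qquad a_n=h(x_n),\qquad n\geq n_0 .
\end{equation}
Thus a dynamical sequence is produced by finitely many registers, each updated by a fixed rational function of all of them.

Such sequences have been studied in arithmetic dynamics \cite{BCH,BS}, and they include most of the sequences that are ordinarily called recursive. A solution of a linear recurrence with polynomial coefficients is dynamical, since one register can hold $n$. So is a solution of any recurrence
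\[
a_{n+\ell}=R(n,a_n,\ldots,a_{n+\ell-1})
\]
with $R$ rational, for instance a Somos sequence or an orbit of a polynomial. The polynomial recursive and rational recursive sequences of automata theory \cite{CMPPS,CDMP} are further examples.

It is an old problem to decide which multiplicative functions satisfy a recurrence. S\'ark\"ozy \cite{Sar} solved it for linear recurrences with constant coefficients. The case of polynomial coefficients is due to B\'ezivin \cite{Bez} and to Bell, Bruin and Coons \cite{BBC}. In both cases the only solutions are the evident ones. A related classification is known for automatic sequences \cite{KLM}. For nonlinear recurrences there is in general neither a closed form for the solutions nor a linear differential equation for their generating series, and as far as we know this case has remained open. Our main result settles it for all recurrences of the form (\ref{orbit}).

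\begin{theorem}\label{main}
A multiplicative function $f:\N\to K$ is dynamical if and only if either $f(n)=0$ for all large $n$, or
\[
f(n)=n^k\chi(n),\qquad n\geq1,
\]
for some $k\in\Z$ and some periodic multiplicative function $\chi$.
\end{theorem}

One can also ask about implicit recurrences. Following \cite{HL}, we call an identity $P(a_n,\ldots,a_{n+\ell-1})=0$, with $P$ a nonzero polynomial, a \emph{polynomial recurrence}. Such an identity need not determine the sequence from its initial terms. A multiplicative function with a zero vanishes on an arithmetic progression, so it obeys the trivial recurrence $f(n)\cdots f(n+\ell-1)=0$ for some $\ell$. For the remaining functions we expect the following.

\begin{conjecture}\label{implicit}
If a multiplicative function $f:\N\to K^*$ obeys a polynomial recurrence, then there are integers $m,M\geq1$ and $k$ such that $f(n)^m=n^k$ for all $n$ coprime to $M$.
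\end{conjecture}

We do not prove this conjecture. Of the two results on which Theorem~\ref{main} rests, only the first uses that the recurrence is explicit. It turns a relation among consecutive terms into a relation in two independent variables.

\begin{theorem}\label{dilation}
Let $f$ be multiplicative and dynamical, and not eventually zero. Then there are positive integers $\ell$, $n_1$ and $M$, with $M$ divisible by every prime $p\leq\ell$, and a nonzero polynomial $Q\in K[y_1,\ldots,y_\ell]$ with the following properties. The function $f$ has no zero coprime to $M$, and
\begin{equation}\label{twovar}
Q\left(\frac{f(n+Mr)}{f(r)},\frac{f(n+2Mr)}{f(r)},\ldots,\frac{f(n+\ell Mr)}{f(r)}\right)=0
\end{equation}
for all $n\geq n_1$ and $r\geq1$ with $n\equiv r\equiv1\pmod M$.
\end{theorem}

\begin{example}
The function $f(n)=n^2$ satisfies $f(n+1)-2f(n+2)+f(n+3)=2$. The corresponding relation in two variables is
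\[
f(n+r)-2f(n+2r)+f(n+3r)=2f(r).
\]
Multiplicativity accounts for this identity only when $r$ divides $n$. The content of Theorem~\ref{dilation} is that the divisibility condition can be dropped.
\end{example}

The idea of dilating a relation and then removing the divisibility condition is familiar from Tao's work on correlations of multiplicative functions \cite{Tao}, where the removal is done by an entropy argument and $r$ is small compared with $n$. Here it is done by Zariski density, and $r$ may be as large as $n$. In that range one can apply the uniformity theorem of Frantzikinakis and Host \cite{FH}. This leads to our second tool, in which no recurrence is assumed.

\begin{theorem}\label{rigidity}
Let $M$ be divisible by every prime $p\leq \ell$, and let $f:\N\to\C$ be a multiplicative function with no zero coprime to $M$. Suppose that {\em(\ref{twovar})} holds, for some nonzero $Q\in\C[y_1,\ldots,y_\ell]$, for all $n\geq n_1$ and $r\geq1$ with $n\equiv r\equiv1\pmod M$. Then there are integers $m,M'\geq1$ and $k$ such that $f(n)^m=n^k$ for all $n$ coprime to $M'$.
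\end{theorem}

In Section~2 we prove Theorem~\ref{dilation} by studying the closure of the orbit in (\ref{orbit}). Section~3 contains three lemmas on the values of multiplicative functions along arithmetic progressions. In Section~4 we use them to prove Theorem~\ref{rigidity}, and then deduce Theorem~\ref{main}. Section~5 gives examples.

\section{Rational and Polynomial Recurrences}

Throughout this section $\{a_n\}$ is a sequence as in (\ref{orbit}). After replacing $X$ by $X\times\mathbb{A}^1$, we may assume that there is a regular function $t$ on $X$ with $t\circ\phi=t+1$ and $t(x_n)=n$.

For a closed set $Y\subseteq X$, let $\phi_*Y$ denote the closure of $\phi(Y\cap U)$. By continuity, if $Y$ is the closure of a subset $S$ of $U$, then $\phi_*Y$ is the closure of $\phi(S)$. The next lemma is standard in algebraic dynamics.

\begin{lemma}\label{components}
There are integers $M_0\geq1$ and $n_1\geq n_0$, and irreducible closed sets $Y_b\subseteq X$ {\em(}$b\in\Z${\em)} depending only on $b$ modulo $M_0$, such that
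\begin{enumerate}
\item $x_n\in Y_n$ for all $n\geq n_1$;
\item $\phi_*Y_b=Y_{b+1}$ for all $b$;
\item if $A$ is an infinite arithmetic progression whose terms are at least $n_1$ and congruent to $b$ modulo $M_0$, then $\{x_n:n\in A\}$ is dense in $Y_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closures of the tails $\{x_n:n\geq m\}$ decrease with $m$, so they equal a fixed set $Z$ for all $m\geq n_1$, say. Then $\phi_*Z=Z$. Let $M_0$ be the number of irreducible components of $Z$. Each component $Y$ meets $U$, so $\phi_*Y$ is irreducible. These $M_0$ irreducible sets have union $Z$, and hence they are its components. Thus $\phi_*$ permutes the components.

Choose a component $Y_{n_1}$ containing $x_{n_1}$, and define the other $Y_b$ by (2). Then (1) holds. It follows that the $Y_b$ cover $Z$, so the permutation is a single cycle of length $M_0$.

For (3), let $q$ be the common difference of $A$, which is a multiple of $M_0$. For $c\in\Z$ let $W_c$ be the closure of $\{x_n:n\geq m,\ n\equiv c \pmod q\}$, where $m$ is so large that these closures no longer depend on $m$. Then $W_c\subseteq Y_c$ and $\phi_*W_c=W_{c+1}$, and the finitely many distinct sets $W_c$ cover $Z$. One of them must therefore contain a component of $Z$, and for this one $W_c=Y_c$. Applying $\phi_*$ repeatedly gives $W_c=Y_c$ for every $c$.
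\end{proof}

\begin{lemma}\label{principle}
Let $M$ be a multiple of $M_0$, and let $P$ be a polynomial over $K$. If
\[
P(n,a_n,a_{n+1},\ldots,a_{n+j})=0
\]
for all large $n$ in an infinite arithmetic progression contained in $b+M\Z$, then the same identity holds for all $n\geq n_1$ in $b+M\Z$.
\end{lemma}

\begin{proof}
The function $P(t,h,h\circ\phi,\ldots,h\circ\phi^j)$ is regular on an open set $U'$ containing every $x_n$. By Lemma~\ref{components}(3) it vanishes on a dense subset of $Y_b$, and hence on $Y_b\cap U'$. Now use Lemma~\ref{components}(1).
\end{proof}

What matters in Lemma~\ref{principle} is that $n_1$ depends neither on $P$ nor on $j$.

\begin{proof}[Proof of Theorem~\ref{dilation}]
Take $a_n=f(n)$. Let $\ell=\dim Y_1+1$ and $M=\ell!\,M_0$.

Suppose that $f(p^a)=0$ for a prime $p\nmid M$. Then $f(n)=0$ whenever $n\equiv p^a\pmod{p^{a+1}}$. This progression meets every class modulo $M$ in an infinite progression, so $f$ is eventually zero by Lemma~\ref{principle}, contrary to assumption. Hence $f$ has no zero coprime to $M$.

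We next obtain a polynomial recurrence by a dimension count, as Hillar and Levine \cite{HL} do for linearly recurrent sequences. The $\ell$ rational functions $h\circ\phi^{M},\ldots,h\circ\phi^{\ell M}$ on $Y_1$ are algebraically dependent over $K$. Thus there is a nonzero polynomial $Q$ with
\begin{equation}\label{onevar}
Q\bigl(f(n'+M),\ldots,f(n'+\ell M)\bigr)=0
\end{equation}
for all $n'\geq n_1$ with $n'\equiv1\pmod M$.

Fix $r\equiv1\pmod M$. Every prime factor of $r$ exceeds $\ell$ and is coprime to $M$. By the Chinese remainder theorem, there is an infinite progression of integers $n'\geq n_1$ with $n'\equiv1\pmod M$ for which $n'+M,\ldots,n'+\ell M$ are all coprime to $r$. For $n=rn'$ we then have
\[
f(n+jMr)=f(r)f(n'+jM),\qquad j=1,\ldots,\ell .
\]
By (\ref{onevar}), the identity (\ref{twovar}) holds for this $r$ and all $n$ in an infinite progression contained in $1+M\Z$. Lemma~\ref{principle} extends it to all $n\geq n_1$ in $1+M\Z$.
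\end{proof}

\section{Averages over Progressions}

In this section all functions are complex valued. Fix $\ell$ and $M$, with $M$ divisible by every prime $p\leq\ell$, and put
\[
L_j=L_j(n,r)=n+jMr,\qquad j=1,\ldots,\ell .
\]
We first describe the sets of pairs $(n,r)$ over which we will average.

Call a tuple $\mathbf q=(q_1,\ldots,q_\ell)$ of positive integers \emph{admissible} if its entries are pairwise coprime and coprime to $M$. Given such a tuple and an integer $w\geq Mq_1\cdots q_\ell$, let
\[
W=Mq_1\cdots q_\ell\prod_{p\leq w}p .
\]
Choose an integer $b$ as follows. For $p\mid M$, let $b\equiv1$ modulo the power of $p$ in $W$. If $p^a$ exactly divides $q_j$, with $a\geq1$, let $b+jM\equiv p^a\pmod{p^{a+1}}$. For every other prime $p\leq w$, let $b$ avoid the classes $-M,\ldots,-\ell M$ modulo $p$, which is possible as $p>\ell$.

Suppose that $n\equiv b$ and $r\equiv1\pmod W$. Then $n\equiv r\equiv1\pmod M$. A prime factor of $q_j$ exceeds $\ell$ and does not divide $Mr$, so it divides no $L_{j'}$ with $j'\neq j$. It follows that
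\begin{equation}\label{rough}
L_j=q_jL_j',\qquad\text{where $L_j'$ has no prime factor $p\leq w$}.
\end{equation}
For real numbers $u,\eta>0$, let $B_N=B_N(\mathbf q,w,u,\eta)$ be the set of these pairs $(n,r)$ for which
\[
uN\leq n\leq(1+\eta)uN,\qquad N\leq r\leq(1+\eta)N .
\]
On $B_N$ we have
\begin{equation}\label{ratio}
(1+\eta)^{-1}(u+jM)\leq L_j/r\leq(1+\eta)(u+jM).
\end{equation}
We always let $N\to\infty$ with the other parameters fixed, and implied constants may depend on those parameters. In particular $|B_N|\gg N^2$.

A multiplicative function $\gamma$ with $|\gamma|=1$ is \emph{aperiodic} if it has mean value zero on every infinite arithmetic progression. For two multiplicative functions of modulus one, set
\[
D(\gamma,\gamma')=\Bigl(\sum_p\frac{|\gamma(p)-\gamma'(p)|^2}{p}\Bigr)^{1/2},
\]
so that $D(\gamma_1\gamma_2,\gamma_1'\gamma_2')\leq D(\gamma_1,\gamma_1')+D(\gamma_2,\gamma_2')$. We use two known theorems about a multiplicative function $\gamma$ of modulus one.
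\begin{enumerate}
\item[(A)] If $\gamma$ is aperiodic, then its Gowers norms satisfy $\|\gamma\|_{U^s[N]}\to0$ as $N\to\infty$, for every $s\geq2$. This is due to Frantzikinakis and Host \cite[Theorem~2.5]{FH}.
\item[(B)] If $\gamma$ is not aperiodic, then $\sum_p\bigl(1-\operatorname{Re}\gamma(p)\overline{\psi(p)}p^{-iv}\bigr)/p$ converges for some Dirichlet character $\psi$ and some $v\in\R$. This is a consequence of Hal\'asz's theorem \cite{Hal}; see \cite[Section~2]{FH}.
\end{enumerate}
In case (B) we have $D(\gamma^m,n^{imv})<\infty$, where $m$ is the order of $\psi$.

\begin{lemma}\label{uniform}
Let $\gamma_1,\ldots,\gamma_\ell$ be multiplicative functions of modulus one, at least one of them aperiodic, and let $\rho:\N\to\C$ satisfy $|\rho|\leq1$. Then
\[
\lim_{N\to\infty}\frac1{|B_N|}\sum_{(n,r)\in B_N}\rho(r)\gamma_1(L_1)\cdots\gamma_\ell(L_\ell)=0 .
\]
\end{lemma}

\begin{proof}
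Let $N_1$ be the largest value of $L_\ell$ on $B_N$. Put $s=\ell+1$, and choose a prime $N'$ between $2^sN_1$ and $2^{s+1}N_1$. Restrict each $\gamma_j$ to $\{1,\ldots,N_1\}$ and extend it by zero to a function $\tilde\gamma_j$ on $\Z/N'\Z$. Since $B_N$ is a product set, the sum in the lemma equals
\[
\sum_{n,r\in\Z/N'\Z}F(n)G(r)\tilde\gamma_1(L_1)\cdots\tilde\gamma_\ell(L_\ell)
\]
for functions $F$ and $G$ bounded by one. For large $N$, the $\ell+2$ linear forms $n,r,L_1,\ldots,L_\ell$ are pairwise non-proportional modulo $N'$. The generalized von Neumann inequality (see \cite{GT}) therefore bounds the absolute value of this sum by
\[
N'^2\min_j\|\tilde\gamma_j\|_{U^s(\Z/N'\Z)}\leq N'^2\min_j\|\gamma_j\|_{U^s[N_1]} .
\]
By (A) this is $o(N^2)$.
\end{proof}

We call a multiplicative function $\theta:\N\to\C^*$ \emph{tame} if
\[
\sum_p\frac{\min\{1,|\theta(p)-1|^2\}}{p}<\infty .
\]
A product of tame functions is tame. The next lemma is a concentration estimate of Tur\'an--Kubilius type. Estimates of this kind are combined with (A) and (B) in a similar way by Frantzikinakis, Klurman and Moreira \cite{FKM}.

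\begin{lemma}\label{concentration}
Let $\theta$ be tame, let $\mathbf q$ be admissible, and let $\varepsilon>0$. If $w$ is large enough, then for all $u,\eta>0$ and all sufficiently large $N$, the inequalities
\[
\left|\frac{\theta(L_j)}{\theta(q_j)\theta(r)}-1\right|<\varepsilon,\qquad j=1,\ldots,\ell,
\]
hold for all but at most $\varepsilon|B_N|$ pairs $(n,r)\in B_N$.
\end{lemma}

\begin{proof}
Call a prime $p$ good if $|\theta(p)-1|\leq1/2$, and bad otherwise. Let $\kappa(p)$ be the principal logarithm of $\theta(p)$ for good $p$, and let $\kappa(p)=0$ for bad $p$. Then $|\kappa(p)|\leq1$, and by tameness the quantity
\[
\delta=\sum_{p>w}\Bigl(\frac{|\kappa(p)|^2}{p}+\frac1{p^2}\Bigr)+\sum_{p>w,\ p\text{ bad}}\frac1p
\]
tends to zero as $w\to\infty$. Put $y=N^{1/4}$ and $E_N=\sum_{w<p\leq y}\kappa(p)/p$.

Let $A$ be either the set of values of $r$ on $B_N$, or the set of values of some $L_j'$ as $n$ varies and $r$ is held fixed. In each case $A$ is a progression of $\gg N$ positive integers, all at most $CN$ for a constant $C$. Its common difference divides $W$, and its terms have no prime factor $p\leq w$. So for $d$ coprime to $W$, the proportion of $m\in A$ divisible by $d$ is $1/d+O(1/N)$, uniformly in $d$ and $A$. This has three consequences.

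First, there are only $o(N)$ primes up to $CN$, so the proportion of $m\in A$ divisible by a bad prime or by the square of a prime is at most $\delta+o(1)$. For all other $m$ we have
\[
\theta(m)=\exp\Bigl(\sum_{p\mid m}\kappa(p)\Bigr).
\]
Second, the mean over $A$ of $\sum_{p\mid m,\,p>y}|\kappa(p)|$ is at most
\[
\sum_{y<p\leq CN}\frac{|\kappa(p)|}{p}+o(1)
\leq\Bigl(\sum_{p>y}\frac{|\kappa(p)|^2}{p}\Bigr)^{1/2}\Bigl(\sum_{y<p\leq CN}\frac1p\Bigr)^{1/2}+o(1)=o(1).
\]
Third, expanding the square shows that the mean over $A$ of
\[
\Bigl|\sum_{p\mid m,\ p\leq y}\kappa(p)-E_N\Bigr|^2
=\Bigl|\sum_{w<p\leq y}\kappa(p)\Bigl(1_{p\mid m}-\frac1p\Bigr)\Bigr|^2
\]
is at most $\delta+O(y^2/N)=\delta+o(1)$.

By Markov's inequality, all but a proportion $\delta+\delta^{1/2}+o(1)$ of the $m\in A$ satisfy $\theta(m)=\exp(E_N+z)$ for some $z$ with $|z|\leq2\delta^{1/4}$. The number $E_N$ does not depend on $A$. Hence, outside a proportion $(\ell+1)(\delta+\delta^{1/2})+o(1)$ of $B_N$, each quotient $\theta(L_j')/\theta(r)$ has the form $e^z$ with $|z|\leq4\delta^{1/4}$. Since $\theta(L_j)=\theta(q_j)\theta(L_j')$ by (\ref{rough}), the lemma follows.
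\end{proof}

The last lemma is a form of Erd\H{o}s's theorem on finitely distributed additive functions \cite{Erd}. We give the usual proof by characteristic functions; compare \cite{Ell}.

\begin{lemma}\label{modulus}
Let $f:\N\to\C^*$ be multiplicative. Suppose that the set of $\tau\in\R$ for which $|f|^{i\tau}$ fails to be aperiodic is not a null set. Then $|f(n)|/n^c$ is tame for some $c\in\R$.
\end{lemma}

\begin{proof}
Let $T$ be the set of $\tau$ such that $D(|f|^{i\tau},n^{iv})<\infty$ for some real $v$. This is a subgroup of $\R$. The number $v=v(\tau)$ is unique, because $\sum_p(1-\cos(v\log p))/p$ diverges for $v\neq0$. Thus $v:T\to\R$ is additive. By (B), if $|f|^{i\tau}$ is not aperiodic then $\tau\in\frac1mT$ for some $m\geq1$. So $T$ is not null.

For $H\in\N$, let $T_H$ be the set of $\tau\in[-H,H]$ such that $D(|f|^{i\tau},n^{iv})\leq H$ for some $v\in[-H,H]$. Since $D(|f|^{i\tau},n^{iv})$ is lower semicontinuous in $(\tau,v)$, the set $T_H$ is compact. The union of the $T_H$ is $T$, so some $T_H$ has positive measure. By Steinhaus's theorem, $T_H-T_H$ contains an interval $[-\tau_0,\tau_0]$ with $\tau_0>0$. It follows that $T=\R$ and that $v$ is bounded near zero, whence $v(\tau)=c\tau$ for a constant $c$.

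Put $g(p)=\log|f(p)|-c\log p$. For $|\tau|\leq\tau_0$ we now have
\[
\sum_p\frac{|e^{i\tau g(p)}-1|^2}{p}\leq4H^2 .
\]
The average of $|e^{i\tau x}-1|^2$ over $|\tau|\leq\tau_0$ is $2-2\sin(\tau_0x)/(\tau_0x)\gg\min\{1,x^2\}$. Therefore $\sum_p\min\{1,g(p)^2\}/p$ converges, and so $|f(n)|/n^c$ is tame.
\end{proof}

\section{Multiplicative Functions}

We can now prove the remaining results of the introduction. In Theorem~\ref{rigidity} we first control the modulus of $f$, then its argument, and finally pass from approximate information to an exact formula.

\begin{proof}[Proof of Theorem~\ref{rigidity}]
Neither the hypothesis nor the conclusion changes if we redefine $f(p^a)=1$ for $p\mid M$. So we may assume that $f$ has no zeros. Write
\[
z_j=z_j(n,r)=f(L_j)/f(r),
\]
so that $Q(z_1,\ldots,z_\ell)=0$ on every $B_N$ once $N$ is large.

\emph{The modulus of $f$.} When nonzero complex numbers add up to zero, the two largest in absolute value are comparable, up to a factor bounded by the number of terms. Apply this to the terms of $Q(z_1,\ldots,z_\ell)$. We obtain a constant $C$ and a finite set $E\subset\Z^\ell\setminus\{0\}$, depending only on $Q$, such that at each point of $B_N$ at least one of the numbers
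\[
\xi_e=\sum_{j=1}^\ell e_j\log|z_j|,\qquad e\in E,
\]
lies in $[-C,C]$. Fix any choice of the parameters of $B_N$. Since the Gaussian is its own Fourier transform,
\begin{align*}
\exp(-C^2/2)&\leq\sum_{e\in E}\frac1{|B_N|}\sum_{B_N}\exp(-\xi_e^2/2)\\
&=\sum_{e\in E}\frac1{\sqrt{2\pi}}\int_\R\exp(-\tau^2/2)\,\frac1{|B_N|}\sum_{B_N}\prod_{j=1}^\ell|z_j|^{i\tau e_j}\,d\tau .
\end{align*}
If $|f|^{i\tau}$ were aperiodic for almost all $\tau$, then by Lemma~\ref{uniform} each inner average would tend to zero for almost all $\tau$. By dominated convergence the right side would tend to zero, which is impossible. So by Lemma~\ref{modulus} there is a real $c$ such that $|f(n)|/n^c$ is tame.

\emph{The argument of $f$.} Let $\omega=f/|f|$, and suppose that $\omega^m$ is aperiodic for every $m\neq0$. Take $\mathbf q=(1,\ldots,1)$ and $u=1$. By Lemma~\ref{uniform} and Weyl's criterion, for any fixed $w$ and $\eta$ the points
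\[
\bigl(z_1/|z_1|,\ldots,z_\ell/|z_\ell|\bigr),\qquad(n,r)\in B_N,
\]
become equidistributed in the torus $(S^1)^\ell$.

Let $O$ be a nonempty open subset of this torus, and let $\varepsilon>0$ be smaller than its normalized measure. By Lemma~\ref{concentration} and (\ref{ratio}), we can choose $w$ and $\eta$ so that, for large $N$, all but a proportion $\varepsilon$ of the points of $B_N$ satisfy $\bigl||z_j|-(1+jM)^c\bigr|<\varepsilon$ for every $j$. At least one of these points has its arguments in $O$. As $O$ and $\varepsilon$ are arbitrary, continuity shows that $Q$ vanishes on the product of the circles $|y_j|=(1+jM)^c$. This forces $Q=0$, a contradiction.

Thus some nonzero power of $\omega$ is not aperiodic. By (B), $D(\omega^m,n^{iv})<\infty$ for some $m\geq1$ and $v\in\R$. Combining this with the first step, we can write
\begin{equation}\label{approx}
f(n)^m=n^s\theta(n),\qquad s=mc+iv,
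\end{equation}
with $\theta$ tame.

\emph{The exact formula.} Define a nonzero polynomial $Q_1$ by
\[
Q_1(y_1^m,\ldots,y_\ell^m)=\prod Q(\zeta_1y_1,\ldots,\zeta_\ell y_\ell),
\]
the product being over all $\ell$-tuples of $m$-th roots of unity. Then $Q_1(z_1^m,\ldots,z_\ell^m)=0$ on $B_N$, and $z_j^m=(L_j/r)^s\,\theta(L_j)/\theta(r)$ by (\ref{approx}). Using Lemma~\ref{concentration} and (\ref{ratio}), and letting $\varepsilon$ and $\eta$ tend to zero, we obtain
\begin{equation}\label{limit}
Q_1\bigl((u+M)^s\theta(q_1),\ldots,(u+\ell M)^s\theta(q_\ell)\bigr)=0
\end{equation}
for every $u>0$ and every admissible $\mathbf q$.

Take $\mathbf q=(1,\ldots,1)$ and continue (\ref{limit}) analytically in $u$. A loop that winds once around $-jM$, and around none of the other singular points, multiplies the $j$-th argument by $e^{2\pi is}$ and fixes the others. If $s$ were not rational, the powers of $e^{2\pi is}$ would be distinct, and $Q_1$ would vanish on a product of infinite sets. Hence $s$ is rational.

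For $H\geq M$, let $\Theta_H$ be the set of values of $\theta$ at the integers with no prime factor $p\leq H$. Suppose that every $\Theta_H$ is infinite. We can then choose finite sets of integers $S_1,\ldots,S_\ell$ in turn, so that $\theta$ takes more than $\deg Q_1$ values on each $S_j$, and so that the members of $S_j$ are coprime to $M$ and to the members of the earlier sets. Every tuple in $S_1\times\cdots\times S_\ell$ is admissible. By (\ref{limit}) with $u=1$, the polynomial $Q_1$ vanishes on a grid whose sides have more than $\deg Q_1$ points. This is a contradiction.

So the decreasing sets $\Theta_H$ are eventually finite, and hence equal to a fixed finite set $\Theta$ for all $H\geq H_0$, say. Any two elements of $\Theta$ are values of $\theta$ at coprime integers with no prime factor $p\leq H_0$. Thus $\Theta$ is closed under multiplication, and so it is a finite subgroup of $\C^*$. Raising (\ref{approx}) to a power divisible by $|\Theta|$ and by the denominator of $s$ gives the theorem, with $M'=H_0!$.
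\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A sequence that is eventually zero is dynamical. So is $n^k\chi(n)$: one register holds $n$, and finitely many others permute the values of $\chi$ cyclically.

Conversely, let $f$ be multiplicative and dynamical, and not eventually zero. The data in (\ref{orbit}), together with the initial values of $f$, are defined over a finitely generated field. This field embeds in $\C$, so we may take $K=\C$. We keep the notation of Section~2. By Theorems~\ref{dilation} and~\ref{rigidity}, there are integers $m_1\geq1$ and $k_1$, and a multiple $M$ of $M_0$, such that $f(n)^{m_1}=n^{k_1}$ for all $n$ coprime to $M$. Write $k_1/m_1=k/m$ in lowest terms, with $m\geq1$.

Let $b$ be coprime to $M$. By Lemma~\ref{components}(3) we have $h^{m_1}=t^{k_1}$ in the function field $F$ of $Y_b$. Factoring this equation gives
\[
h^m=\zeta_b\,t^k
\]
for a root of unity $\zeta_b$. As $k$ and $m$ are coprime, $t$ is an $m$-th power in $F$. By Lemma~\ref{components}(2), the map $\phi^M$ induces an endomorphism of $F$, and this sends $t$ to $t+M$. So $t+jM$ is an $m$-th power in $F$ for every $j\geq0$.

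The function $t$ is not constant on $Y_b$. If $m>1$, the $m$-th roots of the elements $t+jM$ would generate an algebraic extension of $\C(t)$ ramified over infinitely many points, and therefore of infinite degree. A finitely generated extension of $\C$ contains no such subfield. Hence $m=1$. It follows that the multiplicative function $\chi(n)=f(n)/n^k$ equals $\zeta_b$ for all $n\geq n_1$ in $b+M\Z$.

Now let $b\geq1$ be arbitrary. Write $b=db'$, where every prime factor of $d$ divides $M$ and $b'$ is coprime to $M$. For large $j$,
\[
\chi(b+jdM)=\chi(d)\chi(b'+jM)=\chi(d)\zeta_{b'} .
\]
Apply Lemma~\ref{principle} to the identity $f(n)=\chi(d)\zeta_{b'}n^k$, after clearing the denominator if $k<0$. We find that $\chi$ is constant on the integers $n\geq n_1$ in $b+M\Z$. Thus $\chi$ has period $M$ from $n_1$ onward.

It remains to deal with small $n$. For distinct large primes $p,p'\equiv1\pmod M$ we have $\zeta_1=\chi(pp')=\chi(p)\chi(p')=\zeta_1^2$, so $\zeta_1=1$. Therefore $\chi(n)=\chi(np)$ for any $n$ and all sufficiently large primes $p\equiv1\pmod M$. The right side depends only on $n$ modulo $M$, so $\chi$ is periodic.
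\end{proof}

\section{Examples}

Theorem~\ref{main} gives a quick test. If a multiplicative function is dynamical and not eventually zero, then there are $k$ and $M$ such that $f(p)=p^k$ for all primes $p\equiv1\pmod M$. The M\"obius and Liouville functions, the divisor function, Euler's function and the sum of divisors take the values
\[
-1,\qquad -1,\qquad 2,\qquad p-1,\qquad p+1
\]
at a prime $p$. So none of them is generated by a system of rational recurrences, however many auxiliary sequences are allowed. The same is true of Ramanujan's function $\tau(n)$. Indeed, by Rankin's theorem \cite{Ran} the sum $\sum_{n\leq x}\tau(n)^2$ has order $x^{12}$, whereas $\sum_{n\leq x}|n^k\chi(n)|^2$ is either bounded or of order $x^{2k+1}$.

Finally, the exponent $m$ cannot be removed from Theorem~\ref{rigidity} or from Conjecture~\ref{implicit}. Let $\lambda$ be the Liouville function, and put $f(n)=\lambda(n)\sqrt n$. Then
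\[
f(n+1)^2-f(n)^2=1,
\]
and $f$ satisfies (\ref{twovar}) with $\ell=M=2$ and $Q=y_2^2-y_1^2-2$. By Theorem~\ref{main}, no finite set of auxiliary sequences can turn this implicit recurrence into a rational one.

\end{document}
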